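\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bool}{\{0,1\}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of Low-Degree Testing Over the Balanced Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that degree-$d$ polynomials over the balanced slice $\bool^n_{n/2}$, with coefficients in any Abelian group, are locally testable. This is the main theorem of [Amireddy, Behera, Srinivasan, Sudan and Willumsgaard (2026)]. Our test makes $2^{O(d^2)}$ queries, always accepts degree-$d$ functions, and rejects $\varepsilon$-far functions with probability at least $\frac14\min\{\varepsilon,4^{-d-2}\}$.

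The earlier proof builds on a low-degree test for the cube, a sampling lemma for the slice and a special monomial basis, and it treats small and large distances separately. We need none of these tools and no such case distinction. We show instead that a smoothed version of the distance to degree-$d$ is almost preserved by one random restriction. The two ingredients are a variance computation and a gluing lemma proved by induction on the degree.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A low-degree test reads a few values of a function and decides whether the function is a polynomial of low degree or is far from all such polynomials. The classical tests~\cite{BLR,RS,AKKLR,BKSSZ} work over vector spaces and exploit their many symmetries. This paper is about the \emph{balanced slice} $\bool^n_{n/2}$, the set of Boolean vectors with exactly $n/2$ ones, and about functions taking values in an arbitrary Abelian group $G$.

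For $G=\mathbb{Z}_2$, linearity testing over slices was introduced by David, Dinur, Goldenberg, Kindler and Shinkar~\cite{DDGKS}. Kalai, Lifshitz, Minzer and Ziegler~\cite{KLMZ} treated higher degrees and the low-soundness regime, and Larsen, Mittal, Richelson and Roy~\cite{LMRR} sharpened the linear case. Over the cube $\bool^n$, tests for all fields and all Abelian groups are due to Bafna, Srinivasan and Sudan~\cite{BSS} and to Amireddy, Srinivasan and Sudan~\cite{ASS}. Both analyses use hypercontractivity.

The problem for the slice and general $G$ was solved by Amireddy, Behera, Srinivasan, Sudan and Willumsgaard~\cite{ABSSW}, whose proof is the only one we know of. They restrict the function to the cube defined by a random perfect matching, and then run the test of~\cite{BSS,ASS}. Their analysis has a small distance case, based on a sampling lemma from~\cite{ABSS}, and a large distance case, based on the monomial basis of Anstee, R\'onyai and Sali~\cite{ARS}. A third argument, a robust local characterization, deals with the last few edges of the matching. Here we prove the same theorem from first principles.

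\subsection{Our results}

\begin{theorem}[{\bf Low-degree test over the balanced slice}]\label{thm:main}
Let $G$ be an Abelian group, let $d\ge0$, and let $n\ge2$ be even. There is a non-adaptive test $\cT$ that makes $2^{O(d^2)}$ queries (two if $d=0$) to a function $f:\bool^n_{n/2}\to G$ and has the following guarantees.
\begin{itemize}
\item (Completeness) A degree-$d$ function is always accepted.
\item (Soundness) A function that is $\varepsilon$-far from degree-$d$ is rejected with probability at least $\frac14\min\{\varepsilon,4^{-d-2}\}\ge 4^{-d-3}\varepsilon$.
\end{itemize}
\end{theorem}

This implies~\cite[Theorem 1.1]{ABSSW}, which asserts $\exp(d^{O(1)})$ queries and rejection probability $\Omega_d(\varepsilon)$. Running $\cT$ independently $4^{d+3}$ times raises the rejection probability to $\varepsilon/2$, still with $2^{O(d^2)}$ queries.

\begin{remark}
Our test is not the test of~\cite{ABSSW}. One run of theirs makes only $\exp(O(d))$ queries, with a smaller guaranteed rejection probability of $\varepsilon/\exp(d^{O(1)})$. They also derive a test for imbalanced slices. We do not reprove that reduction. It uses the balanced test as a black box, so $\cT$ can be substituted into it.
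\end{remark}

\subsection{Technical contributions}

We keep the outline that goes back to Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman~\cite{BKSSZ}: restrict to one hyperplane at a time, glue the polynomials found on different hyperplanes, and sum the losses. Our restrictions of cube coordinates are those of~\cite{BSS}. Our restrictions of slice coordinates, and the resulting products of a cube and a slice, are those of~\cite{ABSSW}. The proof of pairwise consistency (Claim~\ref{clm:consistent}) is the one used in all three works. The simplification comes from three changes.

\begin{enumerate}
\item {\bf One potential for all distances.} We track a concave function of the distance that has a Lipschitz derivative and is constant beyond a threshold. A restriction then costs only a variance. Second moments over hyperplanes already appear in~\cite{BKSSZ}, in the large distance case. Together with the potential they cover small distances as well, so neither hypercontractivity nor the sampling lemma of~\cite{ABSS} is needed.

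\item {\bf Gluing without a basis.} We glue by subtracting and dividing, as in Newton interpolation. Dividing by a variable is not obviously possible over a slice. (Facts of this kind are related to the classical theory of integral designs~\cite{GJ}.) We observe that division in degree $d$ follows from gluing in degree $d-1$, so one induction proves both. The argument applies to any collection of hyperplanes, with no reduction to stars and matchings.

\item {\bf Interpolation at the end.} We stop restricting when $2^{O(d)}$ variables remain, interpolate from a Hamming ball, and check one random point. This is testing by learning~\cite{GGR}, and a similar last step is used by Kelman, Meir and Zheng~\cite{KMZ}. It removes the need for a local characterization or a test for the cube.
\end{enumerate}

\subsection{Open problems}

\paragraph{Query complexity.} Do $2^{O(d)}$ queries suffice for rejection probability $\Omega(\varepsilon)$? For $G=\mathbb{Z}_2$, a lower bound of $\Omega(2^d)$ is noted in~\cite{ABSSW}.

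\paragraph{Imbalanced slices.} Can a potential argument treat $\bool^n_k$ directly when $k\ll n$? The obstacle is that the relative distance of the code then tends to zero.

\subsection{Organization}

Section~\ref{sec:prelims} introduces our domains and two basic lemmas, and Section~\ref{sec:overview} describes the test. We prove the gluing lemma in Section~\ref{sec:glue}, analyze one restriction in Section~\ref{sec:step}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:put}.

\section{Preliminaries}\label{sec:prelims}

Fix an Abelian group $G$. A function $f:S\to G$ on a set $S$ of Boolean vectors is \emph{degree-$d$} if it agrees on $S$ with a polynomial $\sum_{|I|\le d}g_I\prod_{i\in I}x_i$, where $g_I\in G$. These functions form a group $\cP_d(S)$, and $\cP_{-1}(S)=\{0\}$. We write $\delta(f,g)$ for the fraction of points at which $f$ and $g$ differ, and $\delta_d(f)=\min_{P\in\cP_d(S)}\delta(f,P)$. The function $f$ is \emph{$\varepsilon$-far} from degree-$d$ if $\delta_d(f)>\varepsilon$.

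\subsection{Domains and hyperplanes}

\begin{definition}[{\bf Domain}]
A \emph{domain} is a set $D=\bool^A\times\bool^B_k$, where $A$ and $B$ are disjoint finite sets and $\bool^B_k\neq\emptyset$ is the set of vectors of weight $k$ in $\bool^B$. We call $A$ the \emph{cube coordinates} and $B$ the \emph{slice coordinates}. The \emph{room} of $D$ is $\min\{k,|B|-k\}$ and its \emph{imbalance} is $\bigl|2k-|B|\bigr|$. A domain of imbalance $0$ is \emph{balanced}.
\end{definition}

A \emph{face} of $D$ is a non-empty subset obtained by fixing some coordinates. It is a domain in the remaining coordinates, and each fixed coordinate lowers the room by at most one.

\begin{definition}[{\bf Hyperplane}]
Let $D$ have positive room. A \emph{hyperplane} $H$ of $D$ is a subset given by one condition of one of the following forms, where $v\in\bool$ and $a\ne b$:
\[
x_b=v\quad(b\in A\cup B),\qquad\quad x_a\oplus x_b=v\quad(a,b\in A),\qquad\quad x_a\ne x_b\quad(a,b\in B).
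\]
Its \emph{support} $\supp(H)$ is the set of coordinates appearing in the condition.
\end{definition}

We regard a hyperplane as a domain by deleting one coordinate of its support, say $b$. Either choice is allowed when there are two. In the third case $a$ becomes a cube coordinate and $k$ drops by one. In every case the room drops by at most one. On $H$, the deleted variable equals a constant, $x_a$ or $1-x_a$, so deleting it does not change which functions are degree-$d$.

Let $Y$ be a face of positive room that fixes the set of coordinates $T$. If $\supp(H)\not\subseteq T$, then $H\cap Y$ is a hyperplane of $Y$ with support $\supp(H)\setminus T$.

A \emph{move} flips one cube coordinate, or swaps two slice coordinates that hold different values. Any two points of a domain are connected by moves that act on disjoint sets of coordinates.

\begin{observation}[{\bf Differences lower the degree}]\label{obs:diff}
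Let $\sigma$ be a move, and let $Y$ be a face that fixes exactly the coordinates moved by $\sigma$ (to different values, if $\sigma$ is a swap). If $P\in\cP_d(D)$ with $d\geq 0$, then $x\mapsto P(x)-P(\sigma x)$ is degree-$(d-1)$ on $Y$.
\end{observation}

Indeed, the monomials that avoid the moved coordinates cancel, and every other monomial has a variable replaced by a constant.

\subsection{Polynomial distance and interpolation}

The following bound is known (see~\cite{ABPSS,ABSSW}, and~\cite{ABSS} for a nearly optimal one). We include a proof.

\begin{lemma}[{\bf Polynomial distance lemma}]\label{lem:dist}
If $D$ has imbalance at most $1$, then every non-zero $P\in\cP_d(D)$ is non-zero on at least a $4^{-d}$ fraction of $D$.
\end{lemma}

\begin{proof}
We use induction on $d$. The claim is clear if $P$ is constant, which covers $d=0$. Otherwise some move $\sigma$ changes the value of $P$ at some point. Let $Y$ be the face through this point that fixes the moved coordinates. It has the same imbalance as $D$. Its density in $D$ is $1/2$ for a flip, and $\frac{k(|B|-k)}{|B|(|B|-1)}\ge\frac14$ for a swap, since $4k(|B|-k)\ge|B|^2-1$. By Observation~\ref{obs:diff} and induction, $P(x)\ne P(\sigma x)$ for at least $4^{-(d-1)}|Y|\ge4^{-d}|D|$ points $x\in Y$. The pairs $\{x,\sigma x\}$ are disjoint, and $P$ is non-zero somewhere on each of them.
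\end{proof}

\begin{lemma}[{\bf Interpolation from a ball}]\label{lem:ball}
Let $D$ be a domain and $z\in D$. If $P\in\cP_d(D)$ vanishes at all points of $D$ within Hamming distance $2d$ of $z$, then $P=0$.
\end{lemma}

\begin{proof}
Given $x\in D$, take moves $\sigma_1,\dots,\sigma_r$ on disjoint coordinates that lead from $z$ to $x$. For $u\in\bool^r$, let $z^u$ be the result of applying to $z$ the moves $\sigma_i$ with $u_i=1$. Each coordinate of $z^u$ is a constant, some $u_i$ or some $1-u_i$. So $u\mapsto P(z^u)$ is a multilinear polynomial of degree at most $d$, and it vanishes whenever $u$ has weight at most $d$. All its coefficients are therefore zero, since a minimal monomial with a non-zero coefficient would give a non-zero value at its indicator vector. Hence $P(x)=0$.
\end{proof}

\section{The Testing Algorithm and Proof Overview}\label{sec:overview}

For a domain $D$ and $C\in\{A,B\}$, let $\cH_C$ be the family of hyperplanes whose support consists of two coordinates from $C$. Set
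\[
m=4^{d+2},\qquad N=40m^2 .
\]

\begin{algorithm}[H]
\caption{The test $\cT$}
\DontPrintSemicolon
\KwIn{Oracle access to $f:\bool^n_{n/2}\to G$, degree parameter $d$}
Let $D=\bool^n_{n/2}$, so that $A=\emptyset$ and $B=[n]$.\;
As long as $|B|>N$, replace $D$ by a uniformly random member of $\cH_B$.\;
As long as $|A|>N$, replace $D$ by a uniformly random member of $\cH_A$.\;
Fix any $z\in D$. Query $f$ at all points of $D$ that differ from $z$ in at most $2d$ of the surviving coordinates, and at one uniformly random point of $D$.\;
Accept if some function in $\cP_d(D)$ fits all the answers. Otherwise reject.\;
\end{algorithm}

\medskip
Throughout, $D$ is a balanced domain, and it is also a subset of the original slice. A restriction in line 2 lowers $|B|$ by two and raises $|A|$ by one. A restriction in line 3 lowers $|A|$ by one.

\paragraph{The potential.} We must show that the restrictions do not destroy the distance of $f$ from degree-$d$. Define, for $u\ge0$,
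\[
\varphi(u)=1-\bigl(\max\{1-mu,\,0\}\bigr)^2,\qquad\text{and}\qquad \Phi(f)=\varphi(\delta_d(f)).
\]
The function $\varphi$ is non-decreasing and concave, $\varphi(0)=0$, and $\varphi(u)=1$ for $u\ge1/m$. Its derivative is $2m^2$-Lipschitz. Hence, for all $u,w\ge0$,
\begin{gather}
\min\{mu,1\}\le\varphi(u)\le2mu,\qquad \varphi(2u)\le2\varphi(u),\label{eq:size}\\
\varphi(w)\ge\varphi(u)+\varphi'(u)(w-u)-m^2(w-u)^2.\label{eq:smooth}
\end{gather}

\paragraph{One restriction.} The potential ignores how far $f|_H$ is from degree-$d$ once that distance reaches $1/m$. On the other hyperplanes, the nearest polynomials are pairwise consistent, and the gluing lemma gives a single polynomial $P$ that accounts for all but $O_d(1)$ of them. It remains to follow one fixed set, namely $\{f\ne P\}$. With $\ell$ coordinates to choose from, its density in a random hyperplane has the right mean and has variance $O(1/\ell^2)$. By~\eqref{eq:smooth}, the loss is $O_d(1/\ell^2)$, which is summable. This is the reason for smoothing: the plain truncation $\min\{mu,1\}$ could lose a standard deviation, of order $1/\ell$, at its corner.

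\section{Global Polynomial from Local Polynomials}\label{sec:glue}

In this section the degree varies, and we write $m_d=4^{d+2}$ for $d\ge-1$.

\begin{lemma}[{\bf Gluing}]\label{lem:glue}
Let $d\ge-1$, let $D$ be a domain of room at least $m_d$, and let $F:D\to G$ be any function. Call a hyperplane $H$ \emph{good} if $F|_H$ is degree-$d$. Then there are $P\in\cP_d(D)$ and a set $T$ of at most $m_d$ coordinates such that $P=F$ on every good hyperplane $H$ with $\supp(H)\not\subseteq T$.
\end{lemma}

We prove this together with the following statement.

\begin{lemma}[{\bf Division}]\label{lem:divide}
Let $d\ge0$, let $D$ be a domain of room greater than $m_{d-1}$, let $c$ be a coordinate, and let $v\in\bool$. If $F\in\cP_d(D)$ vanishes on $\{x_c=v\}$, then $F$ is degree-$(d-1)$ on $\{x_c\ne v\}$.
\end{lemma}

For $d=-1$, Lemma~\ref{lem:glue} holds with $P=0$ and $T=\emptyset$. We now fix $d\ge0$, assume Lemma~\ref{lem:glue} in degree $d-1$, and prove both lemmas in degree $d$.

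\begin{proof}[Proof of Lemma~\ref{lem:divide}]
Let $Y=\{x_c\ne v\}$. If $c$ is a cube coordinate, let $\sigma$ flip it. Then $F(x)=F(x)-F(\sigma x)$ on $Y$, and Observation~\ref{obs:diff} applies.

Suppose that $c$ is a slice coordinate. For any other slice coordinate $j$, let $\sigma$ swap $c$ and $j$. On the hyperplane $\{x_j=v\}$ of $Y$ we again have $F(x)=F(x)-F(\sigma x)$, so $F$ is degree-$(d-1)$ there. As $Y$ has room at least $m_{d-1}$, gluing in degree $d-1$ gives $Q\in\cP_{d-1}(Y)$ and a set $T$, with $|T|\le m_{d-1}$, such that $Q=F$ on all these hyperplanes with $j\notin T$. They cover $Y$, because every point of $D$ has more than $m_{d-1}$ slice coordinates equal to $v$. Thus $F=Q$ on $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Subtracting a degree-$d$ function from $F$ does not change which hyperplanes are good. Our goal is to make $F$ vanish on the required hyperplanes by such subtractions. The sum of the subtracted functions is then the desired $P$.

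If no hyperplane is good, there is nothing to prove. Otherwise pick a good hyperplane $H_0$, and subtract so that $F=0$ on $H_0$. Choose distinct coordinates $c_1,c_2$ and values $v_1,v_2$ such that the last of the three faces
\[
D_0=D,\qquad D_1=\{x_{c_1}=v_1\},\qquad D_2=\{x_{c_1}=v_1,\ x_{c_2}=v_2\}
\]
is contained in $H_0$. Start with $T=\{c_1,c_2\}$, and consider the statement
\begin{equation}\tag{$*_i$}
F=0\text{ on }H\cap D_i\text{ for every good }H\text{ with }\supp(H)\not\subseteq T.
\end{equation}
It holds for $i=2$, and we want it for $i=0$. We show how to pass from $(*_i)$ to $(*_{i-1})$ with one subtraction, adding at most $m_{d-1}$ coordinates to $T$. This suffices, since $2+2m_{d-1}\le m_d$.

Let $Y=D_{i-1}\setminus D_i$. This is a face that fixes $c_1,\dots,c_i$, so its room is at least $m_d-2>m_{d-1}$. Let $H$ be good with $\supp(H)\not\subseteq T$. View $H\cap D_{i-1}$ as a domain by deleting a coordinate of $\supp(H)\setminus T$. This domain has room at least $m_d-2$, and $c_i$ is one of its coordinates. On it, $F$ is degree-$d$ and, by $(*_i)$, vanishes when $x_{c_i}=v_i$. By Lemma~\ref{lem:divide}, $F$ is degree-$(d-1)$ on $H\cap Y$, which is a hyperplane of $Y$ with support $\supp(H)\setminus\{c_1,\dots,c_i\}$.

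Gluing in degree $d-1$ on $Y$ now gives a polynomial $Q$ of degree at most $d-1$ and a set $T'$, with $|T'|\le m_{d-1}$, such that $Q=F$ on $H\cap Y$ for every good $H$ with $\supp(H)\not\subseteq T\cup T'$. The function $\one[x_{c_i}\ne v_i]\cdot Q$ is degree-$d$, vanishes on $D_i$, and equals $Q$ on $Y$. Subtracting it from $F$ and replacing $T$ by $T\cup T'$ gives $(*_{i-1})$.
\end{proof}

\section{A Single Random Restriction}\label{sec:step}

We return to the fixed degree $d$, with $m=m_d$.

\begin{lemma}[{\bf One restriction}]\label{lem:step}
Let $D$ be a balanced domain of room at least $m$, and let $C\in\{A,B\}$ have size $\ell>N$. Then every $f:D\to G$ satisfies
\[
\E_{H\in\cH_C}\bigl[\Phi(f|_H)\bigr]\ \ge\ \Bigl(1-\frac{5m^2}{\binom{\ell}{2}}\Bigr)\,\Phi(f).
\]
\end{lemma}

\begin{proof}
Call $H\in\cH_C$ \emph{close} if $\delta_d(f|_H)<1/m$. For each close $H$, let $P_H\in\cP_d(H)$ be a nearest degree-$d$ function to $f|_H$. We use two claims, which are proved below.

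\begin{claim}[{\bf Pairwise consistency}]\label{clm:consistent}
If $H$ and $H'$ are close, then $P_H=P_{H'}$ on $H\cap H'$.
\end{claim}

\begin{claim}[{\bf Mean and variance}]\label{clm:variance}
Let $S\subseteq D$ have density $\eta$, and let $\eta_H=|S\cap H|/|H|$. Then $\eta_H\le2\eta$ for all $H\in\cH_C$, and
\[
\E_{H\in\cH_C}[\eta_H]=\eta,\qquad \E_{H\in\cH_C}\bigl[(\eta_H-\eta)^2\bigr]\le\frac{4\eta}{\binom{\ell}{2}}.
\]
\end{claim}

By Claim~\ref{clm:consistent}, there is a function $F:D\to G$ that equals $P_H$ on every close $H$. Apply Lemma~\ref{lem:glue} to $F$ to get $P$ and $T$. Let $S=\{x\in D:f(x)\ne P(x)\}$, and define $\eta$ and $\eta_H$ as in Claim~\ref{clm:variance}. Since $P$ is degree-$d$, we have $\eta\ge\delta_d(f)$.

If $\supp(H)\not\subseteq T$, then $\Phi(f|_H)\ge\varphi(\eta_H)$. Indeed, either $H$ is close and $\delta_d(f|_H)=\eta_H$, or $H$ is not close and $\Phi(f|_H)=1$. The remaining hyperplanes form at most a $\binom m2/\binom\ell2$ fraction of $\cH_C$, and each has $\varphi(\eta_H)\le\varphi(2\eta)\le2\varphi(\eta)$. Therefore
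\[
\E_H\bigl[\Phi(f|_H)\bigr]\ \ge\ \E_H\bigl[\varphi(\eta_H)\bigr]-\frac{m^2}{\binom\ell2}\,\varphi(\eta).
\]
Next, average~\eqref{eq:smooth} with $u=\eta$ and $w=\eta_H$. By Claim~\ref{clm:variance} the linear term disappears, and since $\eta\le\varphi(\eta)$ by~\eqref{eq:size}, we get
\[
\E_H\bigl[\varphi(\eta_H)\bigr]\ \ge\ \varphi(\eta)-\frac{4m^2\eta}{\binom\ell2}\ \ge\ \Bigl(1-\frac{4m^2}{\binom\ell2}\Bigr)\varphi(\eta).
\]
The lemma follows from the last two displays, as $\varphi(\eta)\ge\Phi(f)$ and $\binom\ell2>5m^2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:consistent}]
Take a point of $H\cap H'$, and let $Y\subseteq H\cap H'$ be the face through it that fixes $\supp(H)\cup\supp(H')$. A uniformly random point of $H$ matches $Y$ on $\supp(H)$ with probability $1/2$. Given this, the other coordinates are uniform in a balanced domain. At most two of them are fixed by $Y$, and if there are two slice coordinates among these, then their values differ. So $Y$ has imbalance at most $1$, and these coordinates match $Y$ with probability at least $1/4$. Thus $|Y|\ge|H|/8$, and likewise $|Y|\ge|H'|/8$.

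Consequently each of $P_H$ and $P_{H'}$ differs from $f$ on less than an $8/m$ fraction of $Y$. They differ from each other on less than a $16/m=4^{-d}$ fraction of $Y$, so they coincide on $Y$ by Lemma~\ref{lem:dist}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:variance}]
All members of $\cH_C$ have the same density $p\ge1/2$, namely $p=\frac12$ if $C=A$ and $p=\frac{\ell}{2(\ell-1)}$ if $C=B$. This gives $\eta_H\le2\eta$. Put $\chi_H=\one_H/p-1$ and $\langle g,h\rangle=\E_{x\in D}[g(x)h(x)]$, so that $\eta_H-\eta=\langle\one_S,\chi_H\rangle$. Every point of $D$ lies in the same number of members of $\cH_C$. Hence $\sum_H\chi_H=0$, which gives the mean.

For the variance, consider the Gram matrix
\[
\Gamma_{H,H'}=\langle\chi_H,\chi_{H'}\rangle=\frac{\Pr[x\in H'\mid x\in H]}{p}-1 .
\]
If $C=A$, each row has one entry $1$, one entry $-1$, and zeros elsewhere. If $C=B$, the row of $H$ is as follows.
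\[
\begin{array}{c|c|c|c}
|\supp(H)\cap\supp(H')| & \text{number of }H' & \Pr[x\in H'\mid x\in H] & \Gamma_{H,H'}\\[2pt]\hline
2 & 1 & 1 & (\ell-2)/\ell\\[2pt]
1 & 2(\ell-2) & 1/2 & -1/\ell\\[2pt]
0 & (\ell-2)(\ell-3)/2 & (\ell-2)/(2(\ell-3)) & 2/(\ell(\ell-3))
\end{array}
\]
In both cases the absolute values in a row add up to at most $4$, so the eigenvalues of $\Gamma$ are at most $4$. The map $L:g\mapsto(\langle g,\chi_H\rangle)_H$ has $LL^*=\Gamma$, and therefore
\[
\sum_{H\in\cH_C}\langle\one_S,\chi_H\rangle^2\le4\langle\one_S,\one_S\rangle=4\eta .
\]
Dividing by $|\cH_C|\ge\binom\ell2$ finishes the proof.
\end{proof}

\section{Putting Everything Together}\label{sec:put}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D^*$ be the domain reached in line 4 of the test. It has at most $2N=2^{O(d)}$ coordinates, so $\cT$ makes at most $(2N+1)^{2d}+1$ queries, as claimed.

\paragraph{Completeness:} If $f$ is degree-$d$, then so is $f|_{D^*}$, and the test accepts.

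\paragraph{Soundness:} Whenever a restriction is made, the current domain is balanced and has $|B|\ge N$, because $n$ and $N$ are even. Its room is thus at least $N/2\ge m$, and Lemma~\ref{lem:step} applies. The successive values of $\ell$ do not depend on the random choices, and each value occurs at most once in line 2 and at most once in line 3. Since $\sum_{\ell>N}1/\binom\ell2=2/N$, we obtain
\[
\E\bigl[\Phi(f|_{D^*})\bigr]\ \ge\ \prod_{\ell>N}\Bigl(1-\frac{5m^2}{\binom\ell2}\Bigr)^2\Phi(f)\ \ge\ \Bigl(1-\frac{20m^2}{N}\Bigr)\Phi(f)\ =\ \frac12\,\Phi(f).
\]

Now fix $D^*$. By Lemma~\ref{lem:ball}, at most one $P\in\cP_d(D^*)$ agrees with $f$ on the queried ball. If there is none, the test rejects. If there is one, the random query leads to rejection with probability $\delta(f|_{D^*},P)\ge\delta_d(f|_{D^*})$. Using~\eqref{eq:size} twice, we conclude that
\[
\Pr[\cT\text{ rejects }f]\ \ge\ \E\bigl[\delta_d(f|_{D^*})\bigr]\ \ge\ \frac{\E[\Phi(f|_{D^*})]}{2m}\ \ge\ \frac{\Phi(f)}{4m}\ \ge\ \frac14\min\bigl\{\delta_d(f),\,4^{-d-2}\bigr\}.\qedhere
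\]
\end{proof}

\end{document}
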